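\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{quest}[lemma]{Question}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Strongly regular graphs without $4$-cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct infinitely many primitive strongly regular graphs without $K_4$-subgraphs, and we show that every $K_4$-free graph is an induced subgraph of one of them. Their complements have no induced $K_{1,4}$, although their smallest eigenvalues are unbounded. We also show that, for each $t$, all but finitely many strongly regular graphs without an induced $K_{1,t}$ are Latin square graphs, Steiner graphs, or complements of $K_t$-free graphs.
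\end{abstract}

\section{Introduction}

The star $K_{1,t}$ is called a $t$-{\it claw}, and a graph is $t$-{\it claw-free} if none of its induced subgraphs is a $t$-claw. A $t$-{\it clique} ($t$-{\it coclique}) is a set of $t$ pairwise adjacent (non-adjacent) vertices, and the {\it clique number} $\omega(\Gamma)$ is the largest size of a clique in $\Gamma$. The remaining terminology is collected in Section \ref{sect-prelim}.

The distance-regular graphs without $3$-claws were described by Kabanov and Makhnev \cite{KM} and by Blokhuis and Brouwer \cite{BB}. Bang, Gavrilyuk and Koolen \cite{BGK} treated those without $4$-claws, assuming that the diameter is at least $3$ and that $c_2\geq 2$. Apart from finitely many graphs, only the Hamming graphs $H(3,q)$ and the Johnson graphs $J(n,3)$ occur, and both families are geometric with smallest eigenvalue $-3$.

The case of diameter $2$, that is, of strongly regular graphs, was left open in \cite{BGK}, where the following obstacle was pointed out. A graph is $4$-claw-free as soon as its complement has no $4$-clique, and the parameters of a strongly regular graph need not reveal whether it has a $4$-clique. For instance, of the two graphs with parameters $(16,6,2,2)$, the grid has $4$-cliques and the Shrikhande graph has none.

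This leads to a basic question: given $t$, are there infinitely many primitive strongly regular graphs without $t$-cliques? For $t=3$ this is a long-standing open problem, and only seven examples are known (see \cite{Biggs,BvM}). For $t=4$, Bondarenko, Prymak and Radchenko \cite{BPR} found a lower bound on the number of $4$-cliques, which is positive for many parameter sets. Haemers \cite{Haemers} proved that only finitely many primitive strongly regular graphs have a given chromatic number. We are not aware of an earlier answer to the corresponding question for the clique number, for any value of $t\geq 3$.

Our main result answers the question for all $t\geq 4$. It shows that the Shrikhande graph is the first member of an infinite family.

\begin{theorem}\label{theo-main}
For a power $q\geq 2$ of $2$, let ${\cal S}_q$ be the class of strongly regular graphs with parameters
\[(v,k,\lambda,\mu)=\big(q^2(q+2),\ q(q+1),\ q,\ q\big).\]
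Then the following holds.
\begin{itemize}
\item[(1)] For every $q$, the class ${\cal S}_q$ contains a graph without $4$-cliques.
\item[(2)] As $q\to\infty$, it contains at least $q^{(1-o(1))q}$ pairwise non-isomorphic graphs without $4$-cliques.
\item[(3)] Let $H$ be any graph. If $q$ is large enough in terms of $H$, then $H$ is an induced subgraph of a graph $\Gamma\in{\cal S}_q$ with $\omega(\Gamma)=\max\{3,\omega(H)\}$.
\end{itemize}
\end{theorem}

It is well known that every graph is an induced subgraph of a strongly regular graph, see Bollob\'as and Thomason \cite{BT} and Cameron and Stark \cite{CS}. The host graphs in those papers contain all small graphs at once, including the complete ones. The point of (3) is that the clique number can be preserved. The triangle-free problem is not settled here.

The second result shows that, for each $t$, the obstacle noticed in \cite{BGK} accounts for all but finitely many non-geometric strongly regular graphs without $t$-claws.

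\begin{theorem}\label{theo-claws}
Let $t\geq 3$. With finitely many exceptions, a strongly regular graph is $t$-claw-free if and only if it is one of the following:
\begin{itemize}
\item[(1)] A Latin square graph with smallest eigenvalue at least $1-t$;
\item[(2)] A Steiner graph with smallest eigenvalue at least $1-t$;
\item[(3)] A graph without $t$-cocliques.
\end{itemize}
\end{theorem}

Together, the two theorems show that the finiteness in \cite{BGK} fails for diameter $2$, and they determine which subgraphs occur.

\begin{cor}\label{cor-main}
Let $t\geq 4$.
\begin{itemize}
\item[(1)] There are infinitely many non-geometric strongly regular graphs without $t$-claws, and their smallest eigenvalues are not bounded below.
\item[(2)] A graph is an induced subgraph of infinitely many of them if and only if it has no $t$-coclique.
\end{itemize}
\end{cor}

The graphs in Theorem \ref{theo-main} are instances of a construction of Wallis \cite{Wallis}, rediscovered and extended by Fon-Der-Flaass \cite{FDF}, which joins $q+2$ affine planes of order $q$ along parallel classes. Their strong regularity is therefore not new. The difficulty is to choose the $\binom{q+2}{2}$ joins so that none of the $\binom{q+2}{4}$ quadruples of planes carries a clique. In Section \ref{sect-construction} we index the planes by a hyperoval and encode the joins in a quadratic form, in such a way that a $4$-clique produces a zero of the form at a prescribed vector. We then find forms that vanish at none of these vectors. Quadratic forms have been used before to exclude cliques from pseudorandom graphs \cite{AK,BIP}, where bounds on the eigenvalues take the place of strong regularity; see \cite{HIV} for recent work on the $K_4$-free case of that problem.

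In Section \ref{sect-embedding} we perturb the form so as to plant a given subgraph, and we prevent new $4$-cliques by a random greedy argument. Section \ref{sect-claws} contains an eigenvalue bound which reduces Theorem \ref{theo-claws} to a theorem of Neumaier \cite{Neumaier}. The proofs are assembled in Section \ref{sect-proofs}.

\section{Definitions and preliminaries}\label{sect-prelim}

\subsection{Definitions and notation}

Graphs are finite and simple, and we use \cite{BCN,BvM} as general references. The set of neighbours of a vertex $x$ in a graph $\Gamma$ is written $\Gamma(x)$.

A connected non-complete graph on $v$ vertices is {\it strongly regular} with parameters $(v,k,\lambda,\mu)$ if it is regular of valency $k$, and two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. It is {\it primitive} if $\mu<k$, in which case its complement is strongly regular too. Otherwise it is complete multipartite. Its eigenvalues are $k>\theta_1\geq 0>\theta_2$, where $\theta_1+\theta_2=\lambda-\mu$ and $\theta_1\theta_2=\mu-k$. Hence
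\begin{equation}\label{eq-b1}
(\theta_1+1)(-\theta_2-1)=k-\lambda-1.
\end{equation}
Either $\theta_2$ is an integer, or $\theta_2=-\frac12(1+\sqrt v)$.

In a distance-regular graph with valency $k$ and smallest eigenvalue $-m$, a clique of size $1+k/m$ is a {\it Delsarte clique}. The graph is {\it geometric} if some family of Delsarte cliques covers each edge exactly once.

A {\it Latin square graph} is the collinearity graph of a net with $m\geq 2$ parallel classes, and a {\it Steiner graph} is the block intersection graph of a $2$-$(n,m,1)$ design. Complete graphs are excluded in both cases. These graphs are strongly regular and geometric, with smallest eigenvalue $-m$.

\subsection{Basic results}

The following three facts are needed only for Theorem \ref{theo-claws}.

\begin{theorem}\label{neumaier}{\rm (Neumaier \cite{Neumaier})}
For each integer $m\geq 2$, all but finitely many strongly regular graphs with smallest eigenvalue $-m$ are complete multipartite graphs, Latin square graphs or Steiner graphs.
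\end{theorem}

\begin{lemma}\label{lem-ls}
A Latin square graph or Steiner graph with valency $k$ and smallest eigenvalue $-m$ has no $(m+1)$-claw. If $k>m(m-1)^2$, then it has an $m$-claw.
\end{lemma}
\pf The neighbours of a vertex are partitioned into $m$ cliques of size $k/m$, which gives the first assertion. A vertex in one of these cliques has at most $m-1$ neighbours in each of the others. If $k/m>(m-1)^2$, we can therefore pick pairwise non-adjacent vertices from the $m$ cliques one after another. \epf

\begin{lemma}\label{lem-subset}
Let $\Gamma$ be a strongly regular graph. Every non-empty set $S$ of vertices contains a vertex with at most $\frac{k}{v}|S|+\theta_1$ neighbours in $S$.
\end{lemma}
\pf Let $A$ be the adjacency matrix and $\chi$ the characteristic vector of $S$. Splitting $\chi$ into a constant vector and a vector orthogonal to it, we find $\chi^{\top}A\chi\leq \frac{k}{v}|S|^2+\theta_1|S|$. The left-hand side is the sum of the valencies in the subgraph induced on $S$. \epf

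\subsection{Cocliques in sparse multipartite graphs}

The next lemma is used only in Section \ref{sect-embedding}. Its proof is a simple case of the reweighting method that Johansson introduced for colouring triangle-free graphs (see \cite{MR}). For much sharper results of a similar kind, see \cite{ABD}. We use Azuma's inequality: a martingale with at most $n$ increments, each of absolute value at most $c$, ends at distance more than $s$ from its starting value with probability at most $2\exp(-s^2/(2nc^2))$.

\begin{lemma}\label{lem-transversal}
Let $K\geq 1$, and let $n$ be large enough in terms of $K$. Let $\Lambda$ be a graph whose vertex set is partitioned into sets $W_1,\ldots,W_m$, where $m\leq n$ and $n/K\leq |W_j|\leq n$ for all $j$. Suppose that
\begin{itemize}
\item[(1)] every vertex has at most $K$ neighbours in each $W_j$, and
\item[(2)] any two distinct vertices have at most $K$ common neighbours.
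\end{itemize}
Then there are pairwise non-adjacent vertices $u_j\in W_j$ $(1\leq j\leq m)$.
\end{lemma}
\pf We choose $u_1,u_2,\ldots$ at random, and we maintain weights $w_j$ on the vertices. The weight of a set is the sum of the weights of its elements. Put $w_0(x):=1/|W_l|$ for $x\in W_l$, so that $w_0(W_l)=1$ and $w_0(\Lambda(x))\leq K^2$.

Before step $j$ we test whether
\begin{equation}\label{eq-test}
w_{j-1}(W_l)\geq \tfrac12\quad\mbox{and}\quad w_{j-1}(\Lambda(x))\leq K^2+1\qquad\mbox{for all $l\geq j$ and $x\in W_l$.}
\end{equation}
If the test fails, the process stops and all weights remain constant from then on. Otherwise we choose $u_j\in W_j$ with probability proportional to $w_{j-1}$. For $x\in W_l$ with $l>j$, let
\[\rho_j(x):=\frac{w_{j-1}(\Lambda(x)\cap W_j)}{w_{j-1}(W_j)}\]
be the probability that $u_j$ is adjacent to $x$. Put $w_j(x):=0$ if $u_j$ is adjacent to $x$, and $w_j(x):=w_{j-1}(x)/(1-\rho_j(x))$ if not. The weights on $W_1,\ldots,W_j$ are not changed. A vertex of weight zero is never chosen, so it suffices to show that, with positive probability, no test fails.

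We first check by induction that all weights are well defined and at most $M/n$, where $M:=Ke^{4(K^2+1)}$. Suppose that this holds before step $j$, and that step $j$ is carried out. Let $x\in W_l$ with $l>j$. Then $\rho_i(x)\leq 2KM/n\leq\frac12$ for all $i\leq j$. As the weights on $W_i$ do not change after step $i-1$, Eq. (\ref{eq-test}) gives
\[\sum_{i\leq j}\rho_i(x)\leq 2\sum_{i\leq j}w_{j-1}(\Lambda(x)\cap W_i)\leq 2(K^2+1).\]
Since $1/(1-\rho)\leq e^{2\rho}$ for $0\leq\rho\leq\frac12$, we obtain $w_j(x)\leq w_0(x)e^{4(K^2+1)}\leq M/n$, as required.

By construction, the weight of each vertex is a martingale. Let $X$ be either $W_l$, or $\Lambda(x)$ for some $x\in W_l$, and consider a step $j<l$. By (1) or (2), the set $X$ contains at most $K$ neighbours of $u_j$, so its weight drops by at most $KM/n$. Each of its at most $Kn$ vertices gains at most $\frac Mn\cdot\frac{4KM}{n}$. Thus $|w_j(X)-w_{j-1}(X)|\leq C/n$, where $C:=4K^2M^2$. By Azuma's inequality, for each $j<l$ we have $|w_j(X)-w_0(X)|>\frac12$ with probability at most $2\exp(-n/(8C^2))$. There are at most $2n^3$ pairs $(j,X)$ to consider. Hence, for large $n$, with positive probability none of these events occurs, and then no test fails. \epf

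\section{Strongly regular graphs without $4$-cliques}\label{sect-construction}

In this section we construct graphs in ${\cal S}_q$ without $4$-cliques (Theorem \ref{theo-exist}) and estimate their number (Theorem \ref{theo-count}).

Here and in Section \ref{sect-embedding}, $q$ is a power of $2$, $\F$ is the field of order $q$, and $\Tr:\F\to\F_2$ is the trace. The standard bilinear form on $\F^3$ is written $x\cdot y$.

\subsection{Graphs from quadratic forms}

Let $I:=\F\cup\{\infty_1,\infty_2\}$, and put
\[p_a:=(1,a,a^2)\quad(a\in\F),\qquad p_{\infty_1}:=(0,1,0),\qquad p_{\infty_2}:=(0,0,1).\]
As $q$ is even, any three of these $q+2$ vectors form a basis of $\F^3$; in other words, they represent a hyperoval. For fixed $i$, the $q+1$ subspaces $\langle p_i,p_j\rangle$ with $j\neq i$ are distinct, so they are all the $2$-dimensional subspaces containing $p_i$. Therefore
\begin{equation}\label{eq-secant}
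\mbox{if $x\neq 0$ and $x\cdot p_i=0$, then $x\cdot p_j=0$ for exactly one $j\neq i$.}
\end{equation}

Let
\[Q(\alpha)=\sum_{i\in I}\gamma_i\alpha_i^2+\sum_{\{i,j\}\subseteq I}\gamma_{ij}\alpha_i\alpha_j\]
be a quadratic form on $\F^I$. Sums such as the second one run over $2$-element subsets, and $\gamma_{ij}=\gamma_{ji}$. We define a graph $\Gamma_Q$ whose vertex set is the union of the sets
\[V_i:=\{(i,x)\mid x\in\F^3,\ x\cdot p_i=\gamma_i\}\qquad(i\in I),\]
and in which $(i,x)$ and $(j,y)$ are adjacent if and only if
\begin{equation}\label{eq-adj}
i\neq j\quad\mbox{and}\quad x\cdot p_j+y\cdot p_i=\gamma_{ij}.
\end{equation}
Each $V_i$ is a coclique, and we regard it as an affine plane of order $q$. For distinct $i,j,l\in I$,
\begin{equation}\label{eq-bij}
(i,x)\mapsto(x\cdot p_j,\ x\cdot p_l)\quad\mbox{is a bijection from $V_i$ to $\F^2$.}
\end{equation}

For $Q=0$ one obtains the collinearity graph of a generalized quadrangle of order $(q+1,q-1)$, due to Ahrens and Szekeres \cite{AS} and Hall \cite{Hall}, with cliques of size $q+2$. The next lemma is a special case of the construction in \cite{Wallis,FDF}.

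\begin{lemma}\label{lem-srg}
For every $Q$, the graph $\Gamma_Q$ belongs to ${\cal S}_q$.
\end{lemma}
\pf By Eq. (\ref{eq-bij}), there are $q^2(q+2)$ vertices, and a vertex of $V_i$ has $q$ neighbours in each $V_j$ with $j\neq i$. For the same reason, if $i\neq j$, then a vertex of $V_i$ and a vertex of $V_j$ have exactly one common neighbour in each of the $q$ sets $V_l$ with $l\neq i,j$.

Now let $(i,x)\neq(i,x')$. Their neighbourhoods in $V_j$ coincide if $(x+x')\cdot p_j=0$, and are disjoint otherwise. By Eq. (\ref{eq-secant}), the former happens for exactly one $j\neq i$. So these vertices also have $q$ common neighbours. \epf

For each $4$-subset $J$ of $I$ there is a non-zero vector $\alpha^J\in\F^I$, unique up to a scalar, which vanishes outside $J$ and satisfies $\sum_i\alpha^J_ip_i=0$. Its four entries on $J$ are non-zero. We say that $Q$ {\it excludes} $J$ if $Q(\alpha^J)\neq 0$. The name is explained by the following identity, in which the coefficients $\alpha_i\alpha_j$ are those of the self-stress of $K_4$ familiar from the rigidity theory of plane frameworks.

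\begin{lemma}\label{lem-stress}
Let $J$ be a $4$-subset of $I$, let $\alpha=\alpha^J$, and let $(i,x_i)\in V_i$ for $i\in J$. Then
\[Q(\alpha)=\sum_{\{i,j\}\subseteq J}\alpha_i\alpha_j\,(\gamma_{ij}+x_i\cdot p_j+x_j\cdot p_i).\]
In particular, if $Q$ excludes $J$, then no clique of $\Gamma_Q$ meets all four sets $V_i$ with $i\in J$.
\end{lemma}
\pf We have
\[0=\Big(\sum_{i\in J}\alpha_ix_i\Big)\cdot\Big(\sum_{j\in J}\alpha_jp_j\Big)=\sum_{i\in J}\gamma_i\alpha_i^2+\sum_{\{i,j\}\subseteq J}\alpha_i\alpha_j(x_i\cdot p_j+x_j\cdot p_i).\]
Adding this to the definition of $Q(\alpha)$ gives the formula. If the four vertices form a clique, then every term of the formula vanishes by Eq. (\ref{eq-adj}). \epf

\begin{remark}
{\rm If the $\gamma_{ij}$ are chosen independently and uniformly at random, then the expected number of $s$-cliques in $\Gamma_Q$ is $\binom{q+2}{s}q^{2s-\binom s2}$. For $s=8$ this tends to $0$, which already gives a family with bounded clique number. For $s=4$, however, it is about $q^6/24$.}
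\end{remark}

\subsection{The choice of the form}

Fix $\delta\in\F$ with $\Tr(\delta)=1$, and put
\[N(X,Y):=X^2+XY+\delta Y^2.\]
The only zero of $N$ in $\F^2$ is $(0,0)$. For a function $g:\F\to\F$, define the quadratic form
\[Q_g(\alpha):=N\Big(\sum_{a\in\F}\alpha_aa^3,\ \sum_{a\in\F}\alpha_ag(a)\Big).\]
We call $g$ {\it admissible} if it has the following two properties:
\begin{itemize}
\item[$(A1)$] $\Tr(ag(a))=\Tr(a^{-4}g(a))=1$ for all $a\neq 0$;
\item[$(A2)$] $g(a)\neq g(b)$ whenever $a\neq b$ and $a^3=b^3$.
\end{itemize}

\begin{lemma}\label{lem-admissible}
If $g$ is admissible, then $Q_g$ excludes every $4$-subset of $I$.
\end{lemma}
\pf Suppose that $Q_g(\alpha)=0$, where $\alpha=\alpha^J$. Then
\begin{equation}\label{eq-two}
\sum_{a\in\F}\alpha_aa^3=0\qquad\mbox{and}\qquad\sum_{a\in\F}\alpha_ag(a)=0.
\end{equation}
There are four cases.

(i) $J\subseteq\F$. Then $\sum_{a\in J}\alpha_a(1,a,a^2,a^3)=0$, which is impossible because a Vandermonde matrix is non-singular.

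(ii) $J=\{a,b,c,\infty_2\}$. The first two coordinates of $\sum\alpha_ip_i=0$ show that we may take $(\alpha_a,\alpha_b,\alpha_c)=(b+c,c+a,a+b)$. The first sum in Eq. (\ref{eq-two}) is then
\[(a+b)(b+c)(c+a)(a+b+c).\]
Hence $a+b+c=0$. As $a,b,c$ are distinct, none of them is zero, and $(\alpha_a,\alpha_b,\alpha_c)=(a,b,c)$. The second sum is $ag(a)+bg(b)+cg(c)$, which has trace $1$ by $(A1)$, a contradiction.

(iii) $J=\{a,b,c,\infty_1\}$. By the first and third coordinates, we may take $(\alpha_a,\alpha_b,\alpha_c)=((b+c)^2,(c+a)^2,(a+b)^2)$. The first sum is
\[(a+b)(b+c)(c+a)(ab+bc+ca).\]
Hence $ab+bc+ca=0$. Again $abc\neq 0$, and $\alpha_a=(bc/a)^2=(abc)^2a^{-4}$; similarly for $b$ and $c$. The second sum, divided by $(abc)^2$, is $a^{-4}g(a)+b^{-4}g(b)+c^{-4}g(c)$. This has trace $1$ by $(A1)$, a contradiction.

(iv) $J=\{a,b,\infty_1,\infty_2\}$. Then $\alpha_a=\alpha_b$, and Eq. (\ref{eq-two}) says that $a^3=b^3$ and $g(a)=g(b)$. This contradicts $(A2)$. \epf

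\begin{lemma}\label{lem-lists}
Admissible functions exist for $q\in\{2,8\}$. If $q\geq 16$, then there are sets $S_a\subseteq\F$ $(a\in\F)$ of size $\lfloor q/12\rfloor$ such that every function $g$ with $g(a)\in S_a$ for all $a$ is admissible.
\end{lemma}
\pf Put $A_0:=\F$ and $A_a:=\{y\in\F\mid\Tr(ay)=\Tr(a^{-4}y)=1\}$ for $a\neq 0$. Two non-zero $\F_2$-linear functionals are either equal or independent, so $|A_a|\geq q/4$. Condition $(A1)$ says that $g(a)\in A_a$ for all $a$. If $q\in\{2,8\}$, then cubing is injective and $(A2)$ is vacuous. In general, at most three elements have the same cube. So we can choose subsets $S_a\subseteq A_a$ of size $\lfloor q/12\rfloor$ such that $S_a\cap S_b=\emptyset$ whenever $a\neq b$ and $a^3=b^3$. \epf

\begin{theorem}\label{theo-exist}
For every $q$ there is a quadratic form $Q$ such that $\Gamma_Q$ has no $4$-clique.
\end{theorem}
\pf A clique meets each $V_i$ at most once. By Lemma \ref{lem-stress}, it is thus enough to find a form that excludes every $4$-subset of $I$. For $q\neq 4$, Lemmas \ref{lem-admissible} and \ref{lem-lists} provide one.

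Let $q=4$. The space $U:=\{\alpha\in\F^I\mid\sum\alpha_ip_i=0\}$ has dimension $3$. Of its $21$ subspaces of dimension $1$, only $\binom64=15$ are spanned by vectors $\alpha^J$. Choose a linear map $L:\F^I\to\F^2$ whose kernel meets $U$ in one of the other six. Then $Q=N\circ L$ excludes every $4$-subset. \epf

\subsection{Isomorphism classes}

\begin{theorem}\label{theo-count}
If $q\geq 16$, then the graphs $\Gamma_{Q_g}$ with $g$ admissible fall into at least $\lfloor q/12\rfloor^q\,q^{-48}$ isomorphism classes.
\end{theorem}
\pf Write $\Gamma_g$ for $\Gamma_{Q_g}$, and fix a graph $\Delta\in{\cal S}_q$. By Lemma \ref{lem-lists}, it suffices to show that $\Gamma_g\cong\Delta$ for at most $q^{48}$ functions $g$. For each such $g$, choose an isomorphism $\varphi_g:\Gamma_g\to\Delta$. The form $Q_g$ does not involve $\alpha_{\infty_1}$ or $\alpha_{\infty_2}$, so the sets $V_{\infty_1}$ and $V_{\infty_2}$ do not depend on $g$.

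\begin{claim}\label{claim-restriction}
For $i\in\{\infty_1,\infty_2\}$, the maps $\varphi_g$ have at most $q^{23}$ different restrictions to $V_i$.
\end{claim}
\noindent{\em Proof of Claim \ref{claim-restriction}: }
By Eqs. (\ref{eq-secant})--(\ref{eq-bij}), the neighbourhoods in $V_i$ of the vertices outside $V_i$ are exactly the lines of the affine plane $V_i$, and each line arises from $q$ vertices. Two of these $q$ vertices have no common neighbours off that line, by Lemma \ref{lem-srg}. So every line is the set of common neighbours of some pair of vertices.

Take two non-parallel lines of $V_i$. Every line meets at least one of them, so $V_i$ is the set of vertices with no neighbour on either. Hence $\varphi_g(V_i)$ is determined by four vertices of $\Delta$, and there are at most $v^4\leq q^{16}$ possibilities for this set. If $\varphi_g(V_i)=\varphi_{g'}(V_i)$, then $\varphi_{g'}^{-1}\varphi_g$ induces a collineation of $V_i$. The number of collineations is $|{\rm A\Gamma L}(2,q)|\leq q^7$, and the claim follows. \epf

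It remains to show that $g=g'$ if $g(0)=g'(0)$, $g(1)=g'(1)$, and $\psi:=\varphi_{g'}^{-1}\varphi_g$ fixes $V_{\infty_1}\cup V_{\infty_2}$ pointwise. For $a\in\F$, the neighbours of $(a,x)$ in $V_{\infty_1}\cup V_{\infty_2}$ determine $a$, $x\cdot p_{\infty_1}$ and $x\cdot p_{\infty_2}$, in a way that does not depend on $g$. So $\psi$ preserves these three quantities. For distinct $a,b\in\F$, an edge between $(a,x)$ and $(b,y)$ in $\Gamma_g$ satisfies
\[(x+y)\cdot(p_a+p_b)=\gamma_a+\gamma_b+\gamma_{ab}=N\big(a^3+b^3,\ g(a)+g(b)\big)=:d_g(a,b).\]
Since $p_a+p_b\in\langle p_{\infty_1},p_{\infty_2}\rangle$, the left-hand side is preserved by $\psi$. Hence $d_g=d_{g'}$. Finally, for $a\neq 0,1$ we have
\[d_g(0,1)+d_g(0,a)+d_g(1,a)=g(a)+g(0)+a^3\big(g(0)+g(1)\big),\]
and therefore $g=g'$. \epf

\section{Strongly regular graphs with a prescribed subgraph}\label{sect-embedding}

In this section we show that an arbitrary graph can be planted in one of the graphs $\Gamma_Q$ without creating larger cliques.

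\begin{theorem}\label{theo-embed}
Let $H$ be a graph on $h\geq 1$ vertices. If $q$ is large enough in terms of $h$, then there is a quadratic form $Q$ such that $H$ is an induced subgraph of $\Gamma_Q$ and $\omega(\Gamma_Q)=\max\{3,\omega(H)\}$.
\end{theorem}
\pf Identify the vertex set of $H$ with a subset $T$ of $\F$, and put $T^+:=T\cup\{\infty_1,\infty_2\}$. Let the sets $S_a$ be as in Lemma \ref{lem-lists}. We shall choose $g(a)\in S_a$ for $a\in\F$, and $\varepsilon_{ij}\in\F$ for $\{i,j\}\subseteq T$, so that the form
\[Q(\alpha):=Q_g(\alpha)+\sum_{\{i,j\}\subseteq T}\varepsilon_{ij}\alpha_i\alpha_j\]
has the following properties:
\begin{itemize}
\item[$(E1)$] $H$ is an induced subgraph of $\Gamma_Q$;
\item[$(E2)$] $Q$ excludes every $4$-subset of $I$ that is not a clique of $H$.
\end{itemize}
This suffices. Indeed, suppose that $\Gamma_Q$ has a clique of size $s\geq 4$, and consider the $s$ indices $i$ such that it meets $V_i$. By Lemma \ref{lem-stress} and $(E2)$, any four of them form a clique of $H$, so $s\leq\omega(H)$. On the other hand, $\Gamma_Q$ contains $H$, and it contains a triangle as $\lambda>0$.

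Fix $g(i)\in S_i$ arbitrarily for $i\in T$. This determines $V_i$ for $i\in T$, and the coefficient of $\alpha_i\alpha_j$ in $Q$ is $\gamma_{ij}=i^3g(j)+j^3g(i)+\varepsilon_{ij}$ for $\{i,j\}\subseteq T$. Note that $Q(\alpha^J)$ depends on $g$ only through its values on $J\cap\F$.

\begin{claim}\label{claim-plant}
There are non-zero elements $\varepsilon_{ij}$ such that $(E1)$ holds, and $(E2)$ holds for all $4$-subsets of $T^+$.
\end{claim}
\noindent{\em Proof of Claim \ref{claim-plant}: }
Choose a vertex $(i,x_i)\in V_i$ for each $i\in T$, and an element $\eta_{ij}\in\F$ for each non-edge $\{i,j\}$ of $H$, all independently and uniformly at random. Put $\eta_{ij}:=0$ for the edges of $H$. Define $\varepsilon_{ij}$ by the requirement
\[\gamma_{ij}=x_i\cdot p_j+x_j\cdot p_i+\eta_{ij}.\]
The vertices $(i,x_i)$ induce a copy of $H$ provided that $\eta_{ij}\neq 0$ for all non-edges. Each of these $\eta_{ij}$ is uniformly distributed on $\F$, and so is each $\varepsilon_{ij}$.

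Let $J\subseteq T^+$ be a $4$-subset that is not a clique of $H$, and let $\alpha=\alpha^J$. We show that $Q(\alpha)$ is uniformly distributed as well. If $J\subseteq T$, then $Q(\alpha)=\sum_{\{i,j\}\subseteq J}\alpha_i\alpha_j\eta_{ij}$ by Lemma \ref{lem-stress}, and this is uniform because $J$ contains a non-edge. Otherwise $J\cap T$ is of the form $\{i,j\}$ or $\{i,j,l\}$. Condition on all random choices other than $x_i$, and in the second case also on $x_i\cdot p_l$. Then $Q(\alpha)$ is a constant plus $\alpha_i\alpha_j\,(x_i\cdot p_j)$, which is uniform by Eq. (\ref{eq-bij}).

Thus we need at most $h^2+\binom{h+2}{4}$ uniformly distributed elements of $\F$ to be non-zero. For large $q$ this happens with positive probability. \epf

Fix such $\varepsilon_{ij}$. It remains to choose $g$ on $\F\setminus T$. If $J\setminus T^+=\{a\}$, then $Q(\alpha^J)$ is a quadratic polynomial in $g(a)$ with leading coefficient $\delta(\alpha^J_a)^2\neq 0$. Remove the roots of all these polynomials from $S_a$. The remaining set $S'_a$ satisfies
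\[|S'_a|\geq\lfloor q/12\rfloor-2\binom{h+2}{3}\geq q/13\]
for large $q$. If $g(a)\in S'_a$ for all $a\in\F\setminus T$, then $(E2)$ holds for all $J$ with $|J\setminus T^+|\leq 1$. It also holds when $|J\cap T|\leq 1$, because then $Q(\alpha^J)=Q_g(\alpha^J)\neq 0$ by Lemmas \ref{lem-admissible} and \ref{lem-lists}. The only $4$-subsets left are
\begin{equation}\label{eq-left}
J=\{i,j,a,b\}\qquad\mbox{with $i,j\in T$ and $a,b\in\F\setminus T$.}
\end{equation}

Define a graph $\Lambda$ on the union of the sets $W_a:=\{a\}\times S'_a$ $(a\in\F\setminus T)$. Two vertices $(a,y)$ and $(b,z)$ are adjacent if $a\neq b$ and, for some $\{i,j\}\subseteq T$, the choice $g(a)=y$, $g(b)=z$ gives $Q(\alpha^{\{i,j,a,b\}})=0$.

\begin{claim}\label{claim-sparse}
Every vertex of $\Lambda$ has at most $h^2$ neighbours in each $W_b$, and any two distinct vertices have at most $9h^4$ common neighbours.
\end{claim}
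\noindent{\em Proof of Claim \ref{claim-sparse}: }
Fix a vertex $(a,y)$ and a pair $\{i,j\}\subseteq T$. Let $\pi\in\F[X]$ be the polynomial of degree at most $2$ with $\pi(i)=g(i)$, $\pi(j)=g(j)$ and $\pi(a)=y$. Put
\[R:=(X+i)(X+j)(X+a),\qquad \kappa:=\frac{\varepsilon_{ij}}{(i+j)^2(i+a)(j+a)}\neq 0,\]
and
\[\Phi(X,Z):=\delta(Z+\pi)^2+R\,(Z+\pi)+R\,\big(R+\kappa(X+a)\big).\]
This is a polynomial of total degree $6$.

Let $J$ be as in Eq. (\ref{eq-left}), and put $\alpha_u:=\prod_{w\in J\setminus\{u\}}(u+w)^{-1}$ for $u\in J$. By Lagrange interpolation, $\sum_{u\in J}\alpha_uf(u)$ is the coefficient of $X^3$ in $f$ whenever $\deg f\leq 3$. So we may take $\alpha^J=\alpha$. With $g(a)=y$ and $g(b)=z$ we obtain
\[\sum_{u\in J}\alpha_uu^3=1,\qquad\sum_{u\in J}\alpha_ug(u)=\frac{z+\pi(b)}{R(b)},\qquad\varepsilon_{ij}\alpha_i\alpha_j=\frac{\kappa(b+a)}{R(b)}.\]
Hence $R(b)^2Q(\alpha)=\Phi(b,z)$. Every neighbour of $(a,y)$ is therefore a zero of one of the $\binom h2$ polynomials $\Phi$ attached to $(a,y)$. Each of them has degree $2$ in $Z$, with leading coefficient $\delta$, and the first assertion follows.

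As a polynomial in $Z+\pi$ over $\F[X]$, $\Phi$ satisfies Eisenstein's criterion at the prime $X+i$, since $R$ is squarefree and $\kappa(i+a)\neq 0$. Its leading coefficient is a unit, so $\Phi$ is irreducible in $\F[X,Z]$. Moreover, $\Phi$ determines the vertex $(a,y)$. Indeed, the coefficient of $Z$ is $R$, whose only root outside $T$ is $a$, and $\Phi(a,Z)=\delta(Z+y)^2$. Thus two polynomials attached to distinct vertices are distinct and irreducible, and they have the same coefficient of $Z^2$. So they are coprime, and by B\'ezout's theorem they have at most $36$ common zeros. Two distinct vertices therefore have at most $36\binom h2^2\leq 9h^4$ common neighbours. \epf

By Claim \ref{claim-sparse}, Lemma \ref{lem-transversal} applies to $\Lambda$ with $n=q$ and $K=13h^4$. It gives pairwise non-adjacent vertices $(a,g(a))\in W_a$ for $a\in\F\setminus T$. With this choice of $g$, the form $Q$ excludes all the sets in Eq. (\ref{eq-left}), and $(E2)$ holds. \epf

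\begin{quest}
Are there infinitely many vertex-transitive primitive strongly regular graphs without $4$-cliques?
\end{quest}

\section{Strongly regular graphs without $t$-claws}\label{sect-claws}

In this section we bound the smallest eigenvalue of a $t$-claw-free strongly regular graph that has a $t$-coclique (Proposition \ref{prop-ev}). We then consider the complements of the graphs in ${\cal S}_q$.

\begin{prop}\label{prop-ev}
Let $t\geq 3$, and let $\Gamma$ be a strongly regular graph with a $t$-coclique but without $t$-claws. Then $\theta_2>-t^t$.
\end{prop}
\pf No vertex is adjacent to all vertices of a $t$-coclique, so $v\leq t(v-k)$. For $j\geq 0$, let $s_j$ be the largest size of a set of vertices containing no $(j+1)$-coclique. Thus $s_0=0$. Let $j\geq 1$, let $S$ be such a set of size $s_j$, and take $y\in S$ as in Lemma \ref{lem-subset}. The set $S\setminus(\{y\}\cup\Gamma(y))$ contains no $j$-coclique, so
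\[s_{j-1}\geq\frac{v-k}{v}\,s_j-(\theta_1+1)\geq\frac{s_j}{t}-(\theta_1+1).\]
By induction, $s_j\leq(\theta_1+1)(t+t^2+\cdots+t^j)$. As $\Gamma$ is $t$-claw-free, $k\leq s_{t-1}$. Now Eq. (\ref{eq-b1}) gives
\[-\theta_2<1+\frac{k}{\theta_1+1}\leq 1+t+\cdots+t^{t-1}<t^t,\]
as required. \epf

\begin{remark}
{\rm The bound cannot be made polynomial in $t$. For $n\geq 2$, the orthogonality graph on the non-zero vectors of the symplectic space $\F_2^{2n}$ is strongly regular with $\theta_2=-(2^{n-1}+1)$, see \cite{BvM}. The $2n\times 2n$ matrix with zero diagonal and all other entries equal to $1$ is alternating and non-singular over $\F_2$. Hence $2n$-cocliques exist, and each of them is a basis. No non-zero vector is orthogonal to a basis, so the graph has no $2n$-claw.}
\end{remark}

\begin{lemma}\label{lem-complement}
If $q\geq 4$, then the complement of a graph in ${\cal S}_q$ is a non-geometric strongly regular graph with smallest eigenvalue $-(q+1)$.
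\end{lemma}
\pf A graph in ${\cal S}_q$ is primitive, with $\theta_1=q$ and $\theta_2=-q$. So its complement is strongly regular, with valency $(q+1)(q^2-1)$ and smallest eigenvalue $-(q+1)$. Its Delsarte cliques have size $q^2$.

Suppose that a family ${\cal C}$ of Delsarte cliques covers each edge exactly once, and let $C\in{\cal C}$. Every vertex lies in $q+1$ members of ${\cal C}$, and two members share at most one vertex. So each of the $q^2(q+1)$ vertices outside $C$ has at most $q+1$ neighbours in $C$. But $q^3(q^2-1)$ edges leave $C$. Hence $q(q-1)\leq q+1$, a contradiction. \epf

\section{Proofs of the main results}\label{sect-proofs}

\noindent{\em Proof of Theorem \ref{theo-main}: }
All graphs $\Gamma_Q$ lie in ${\cal S}_q$ by Lemma \ref{lem-srg}. Part (1) follows from Theorem \ref{theo-exist}, part (2) from Theorem \ref{theo-count} together with Lemmas \ref{lem-stress} and \ref{lem-admissible}, and part (3) from Theorem \ref{theo-embed}. \epf

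\noindent{\em Proof of Theorem \ref{theo-claws}: }
The graphs in (1) and (2) are $t$-claw-free by Lemma \ref{lem-ls}, and so are those in (3), because the leaves of a claw form a coclique.

Conversely, let $\Gamma$ be a $t$-claw-free strongly regular graph with a $t$-coclique. Then $\Gamma$ is not complete multipartite, and $m:=-\theta_2<t^t$ by Proposition \ref{prop-ev}. If $m$ is not an integer, then $v=(2m-1)^2$ is bounded in terms of $t$. By Theorem \ref{neumaier}, apart from finitely many cases, $\Gamma$ is therefore a Latin square graph or a Steiner graph. If $m\geq t$, then $k\leq m(m-1)^2$ by Lemma \ref{lem-ls}, and $v\leq k^2+1$ is again bounded in terms of $t$. In all remaining cases $m\leq t-1$. \epf

\noindent{\em Proof of Corollary \ref{cor-main}: }
For (1), take the complements of the graphs in Theorem \ref{theo-main} (1) and use Lemma \ref{lem-complement}. For (2), suppose first that $H$ has no $t$-coclique. We apply Theorem \ref{theo-main} (3) to the complement of $H$ and take complements again. For each large $q$, this gives a strongly regular graph without $t$-cocliques that contains $H$ as an induced subgraph, and it is non-geometric by Lemma \ref{lem-complement}. Conversely, by Theorem \ref{theo-claws}, only finitely many non-geometric strongly regular graphs without $t$-claws have a $t$-coclique. \epf

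\end{document}
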